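\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\begin{document}
\title[A short proof that $F_4(X)$ is Fr\'echet-Urysohn]
{A short proof of the Fr\'echet-Urysohn property of $F_4(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_4(X)$ be the space of words of length at most four in the free
topological group $F(X)$. Yamada, and independently Liu and Lin, proved that
$F_4(X)$ is Fr\'echet-Urysohn when $X$ is metrizable and its non-isolated
points form a compact set. We derive this theorem directly from the
definition of $F(X)$, by a compactness argument and three explicit
homomorphisms. No description of the neighborhoods of the unit and no earlier
result on the spaces $F_n(X)$ is needed.
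\end{abstract}

\section{Introduction}

The \textit{free topological group} $F(X)$ on a Tychonoff space $X$,
introduced by Markov \cite{M}, is a Hausdorff topological group that contains
$X$ as a subspace, is algebraically free on $X$, and has the following
universal property: each continuous mapping of $X$ into a topological group
extends to a continuous homomorphism on $F(X)$. We write $e$ for its unit and
$F_n(X)$ for the subspace of elements whose reduced words have at most $n$
letters. Multiplication gives a continuous surjection
\[
i_n:\widetilde X^{\,n}\to F_n(X),\qquad\text{where }
\widetilde X=X\oplus\{e\}\oplus X^{-1}.
\]

A space is \textit{Fr\'echet-Urysohn} if each point in the closure of a
subset is the limit of a sequence in that subset. For metrizable $X$, Yamada
determined in 2002 when $F_3(X)$ and the spaces $F_n(X)$, $n\geq5$, have this
property.

\begin{thm}[\cite{Y1}]\label{old}
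For a metrizable space $X$, the following hold.
\begin{enumerate}
\item[(1)] $F_3(X)$ is Fr\'echet-Urysohn exactly when the non-isolated
points of $X$ form a compact set.
\item[(2)] For $n\geq5$, $F_n(X)$ is Fr\'echet-Urysohn exactly when $X$ is
compact or discrete.
\end{enumerate}
\end{thm}

He conjectured that the condition in (1) is also sufficient for $F_4(X)$, and
confirmed this for locally compact separable $X$ in \cite{Y2}. The full
conjecture was proved independently by Yamada \cite[Theorem 3.3]{Y3} and by
Liu and Lin \cite[Theorem 2.6]{LL}.

Both proofs use Theorem \ref{old}\,(1) and the metrizability of
$F_4(X)\setminus F_3(X)$, and then treat limit points of length two and of
length zero separately. Yamada's case analysis rests on a family of
neighborhoods defined by pairings of letters, on Uspenski\u\i's base at $e$
\cite{U}, and on a base at zero for short words in the free abelian
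topological group. That of Liu and Lin rests on Graev's extension of a
metric, on a base for $F_{n+2}(X)$ at words of length $n$, and on the
Fr\'echet-Urysohn property of the abelian analogue of $F_2(X)$. In both, the
hardest words are the conjugates $axy^{-1}a^{-1}$ with $a$ isolated. They are
handled by a semidirect product, due to Pestov and Yamada \cite{PY}, of a free
group and a free abelian topological group.

Here we prove the same theorem (Theorem \ref{main}) with none of these tools.
Compactness disposes of all words whose letters lie near a suitable compact
set, whatever the length of the limit point. A homomorphism to a discrete
group then shows that only the conjugates remain. From the papers above we
keep the idea of mapping these conjugates into a semidirect product, but the
group of translations and dilations of a normed space turns out to be enough.
Theorem \ref{old} is used only for the converse implication in
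Corollary \ref{char}.

All spaces are nonempty and Tychonoff, and closures of sets of words are
taken in $F(X)$. For $Y\subseteq X$ we put
$\widetilde Y=Y\cup\{e\}\cup Y^{-1}$ and let $\langle Y\rangle$ be the
subgroup generated by $Y$. Thus
$F_n(X)\cap\langle Y\rangle=i_n(\widetilde Y^{\,n})$. For general topology we
refer to \cite{E}.

\section{Neighborhoods of a word}

The first lemma deals with words whose letters are close to a compact set.

\begin{lem}\label{near}
Let $K$ be a compact subset of a metrizable space $X$, and let
$A\subseteq F_n(X)$. If no sequence in $A$ converges to $g\in F(X)$, then
$g\notin\overline{A\cap\langle W\rangle}$ for some open set $W$ with
$K\subseteq W\subseteq X$.
\end{lem}

\begin{proof}
Let $P$ be the closure of $i_n^{-1}(A)$ in the metrizable space
$\widetilde X^{\,n}$. Every point of $i_n(P)$ is the limit of a sequence in
$A$, so $g\notin i_n(P)$. Hence the compact set
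$i_n(P\cap\widetilde K^{\,n})$ has an open neighborhood $O$ in $F(X)$ with
$g\notin\overline O$. The closed set $P\setminus i_n^{-1}(O)$ misses the
compact set $\widetilde K^{\,n}$, so it misses $\widetilde W^{\,n}$ for a
sufficiently small open $W\supseteq K$. Therefore
$A\cap\langle W\rangle\subseteq i_n(P\cap\widetilde W^{\,n})\subseteq O$.
\end{proof}

Now let $W$ be an open subset of $X$ containing all non-isolated points, and
put $D=X\setminus W$. Then $X=W\oplus D$ with $D$ discrete. Consequently,
\emph{a continuous homomorphism from $F(X)$ to a topological group may be
defined by prescribing continuous values on $W$ and arbitrary values on $D$,
or equally on $D^{-1}$.} All three of our homomorphisms are defined in this
way.

\begin{lem}\label{far}
There is an open subgroup $H\supseteq\langle W\rangle$ of $F(X)$ such that
every element of $(H\cap F_4(X))\setminus\langle W\rangle$ has the form
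\begin{equation}\tag{$*$}
ax^{\varepsilon}y^{-\varepsilon}a^{-1},\qquad
a\in D\cup D^{-1},\quad x,y\in W,\quad x\neq y,\quad \varepsilon=\pm1.
\end{equation}
\end{lem}

\begin{proof}
Take a new symbol $t$. Let $q$ be the continuous homomorphism from $F(X)$ to
the discrete free group on $D\cup\{t\}$ that sends every point of $W$ to $t$
and fixes every point of $D$. Then $H=q^{-1}(\langle t\rangle)$ is an open
subgroup containing $\langle W\rangle$.

Let $h\in(H\cap F_4(X))\setminus\langle W\rangle$. Apply $q$ letter by letter
to the reduced word $h$, and reduce the result. Letters from $D\cup D^{-1}$
occur, and all of them must cancel. Let $a,a^{-1}$ be the first such pair to
cancel, and let $u$ be the part of $h$ between them. The images of the
letters of $u$ have already cancelled one another, so these letters lie in
$W\cup W^{-1}$ and their exponents sum to zero. As $h$ is reduced, $u$ is
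nonempty, and so it has at least two letters. Since $h$ has at most four,
$h=aua^{-1}$ and $u=x^{\varepsilon}y^{-\varepsilon}$ with $x\neq y$.
\end{proof}

This is the only place where the bound four is used.

\section{Results}

Let $X$ be a metrizable space, and let $K\subseteq X$ be a nonempty compact
set containing all non-isolated points. Fix a bounded compatible metric $d$.
Let $\ell^\infty(X)$ be the space of bounded real functions on $X$ with the
supremum norm, and define $\varphi:X\to\ell^\infty(X)$ by
\[
\varphi(x)(z)=d(x,z)\quad\text{for }z\neq x,\qquad \varphi(x)(x)=-d(x,K).
\]
This combines the Kuratowski embedding with a familiar way of remetrizing
such spaces (cf.\ \cite{B}). Liu and Lin use a metric with the same
subsequence property as the one below \cite[Lemma 2.2]{LL}.

\begin{fact}\label{phi}
The mapping $\varphi$ is continuous. If $x_k\neq y_k$ for all $k$ and
$\|\varphi(x_k)-\varphi(y_k)\|\to0$, then along some subsequence $x_k$ and
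$y_k$ converge to a common point.
\end{fact}

\begin{proof}
Points outside $K$ are isolated, and for $z\in K$ we have
$\|\varphi(x)-\varphi(z)\|\leq d(x,z)+d(x,K)\leq2d(x,z)$. So $\varphi$ is
continuous. For $x\neq y$, evaluation at $x$ gives
$\|\varphi(x)-\varphi(y)\|\geq d(x,y)+d(x,K)$. Hence $d(x_k,y_k)\to0$ and
$d(x_k,K)\to0$, and the compactness of $K$ yields the subsequence.
\end{proof}

The next lemma does the work of \cite[Lemma 3.2]{Y3} and of the last part of
the proof of \cite[Lemma 2.3]{LL}.

\begin{lem}\label{conj}
Let $W\supseteq K$ be open in $X$, let $D=X\setminus W$, and let $B$ be a set
of words of the form $(*)$. If $g\in\langle W\rangle\cap\overline B$, then
$g=e$ and some sequence in $B$ converges to $e$.
\end{lem}

\begin{proof}
Splitting $B$ into two parts, we may assume that the first letters of its
words all lie in $S$, where $S$ is one of the sets $D$ and $D^{-1}$.

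Fix $c\in S$. Let $\sigma:F(X)\to F(X)$ be the continuous homomorphism with
$\sigma(x)=x$ for $x\in W$ and $\sigma(a)=ca$ for $a\in S$. The equality
$\sigma(h)=chc^{-1}$ holds for $h\in B$, and hence for $h\in\overline B$.
Thus $g=\sigma(g)=cgc^{-1}$. Neither $c$ nor $c^{-1}$ occurs in $g$, so
$g=e$.

For $a\in S$ put
\[
\eta_a=\inf\bigl\{\|\varphi(x)-\varphi(y)\|:
x,y\in W,\ \varepsilon=\pm1,\
ax^{\varepsilon}y^{-\varepsilon}a^{-1}\in B\bigr\},
\]
with $\eta_a=1$ if no word of $B$ begins with $a$. Suppose that every
$\eta_a$ is positive. Let $G$ be the topological group
$\ell^\infty(X)\times(0,\infty)$ with the product topology and the
multiplication $(v,\lambda)(w,\mu)=(v+\lambda w,\lambda\mu)$. Define a
continuous homomorphism $\psi:F(X)\to G$ by
\[
\psi(x)=(\varphi(x),1)\quad\text{for }x\in W,\qquad
\psi(a)=(0,1/\eta_a)\quad\text{for }a\in S.
\]
For each word in $B$ we have
\[
\psi(ax^{\varepsilon}y^{-\varepsilon}a^{-1})
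=\Bigl(\varepsilon\,\frac{\varphi(x)-\varphi(y)}{\eta_a},\,1\Bigr),
\]
and the first coordinate has norm at least $1$. Since $\psi(e)=(0,1)$, this
contradicts $e\in\overline B$.

So $\eta_a=0$ for some $a\in S$. By Fact \ref{phi}, there are words
$ax_k^{\varepsilon_k}y_k^{-\varepsilon_k}a^{-1}\in B$ such that $x_k$ and
$y_k$ converge to a common point $z$. Passing to a subsequence, we may take
$\varepsilon_k=\varepsilon$ constant. These words then converge to
$az^{\varepsilon}z^{-\varepsilon}a^{-1}=e$.
\end{proof}

\begin{thm}[Yamada \cite{Y3}; Liu and Lin \cite{LL}]\label{main}
The space $F_4(X)$ is Fr\'echet-Urysohn for every metrizable space $X$ whose
non-isolated points form a compact set.
\end{thm}

\begin{proof}
Suppose that $A\subseteq F_4(X)$ and $g\in\overline A$, but no sequence in
$A$ converges to $g$. Adding finitely many points to the set of non-isolated
points, we obtain a nonempty compact set $K$ with $g\in\langle K\rangle$.
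Lemma \ref{near} gives an open set $W\supseteq K$ with
$g\notin\overline{A\cap\langle W\rangle}$. The subgroup $H$ of
Lemma \ref{far} is an open neighborhood of $g$, so $g$ lies in the closure of
$B=(A\cap H)\setminus\langle W\rangle$. All words of $B$ have the form $(*)$.
By Lemma \ref{conj}, a sequence in $B\subseteq A$ converges to $g$, a
contradiction.
\end{proof}

We recover the characterization in \cite{Y3}.

\begin{cor}\label{char}
For a metrizable space $X$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] the non-isolated points of $X$ form a compact set;
\item[(ii)] $F_4(X)$ is Fr\'echet-Urysohn;
\item[(iii)] $F_3(X)$ is Fr\'echet-Urysohn.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} gives (i)$\Rightarrow$(ii). The Fr\'echet-Urysohn property
passes to subspaces, which gives (ii)$\Rightarrow$(iii). Finally,
(iii)$\Rightarrow$(i) is part of Theorem \ref{old}\,(1).
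\end{proof}

\end{document}
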